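\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Mean Residence Time and Escape Probability\\
in a Tidal Flow with Weak Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the noisy tidal flow of Brannan, Duan and Ervin, with tide
amplitude $\la$ and noise intensity $\e$. First, we develop two tools:
an energy estimate for first integrals carried by KAM tori, and a
solution theory for a pendulum with diffusion. We then prove that $\e$
times the mean residence time in a cell equals
$M_0-\sqrt\la\,F(\la^{3/2}/\e)+o(\sqrt\la)+O(\e)$ as $\la\to0$,
uniformly for arbitrarily weak noise. The function $F$ is a sum over
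the tidal resonances with explicit coefficients. Finally, we show that
any nonzero tide lowers the average escape probability through the top
of the cell from $1/4$ to order $\sqrt\e$.

\bigskip
{\bf Short Running Title:} Residence Time in a Tidal Flow
\end{abstract}

\section{Introduction}

How long a fluid particle stays in an eddy, and where it leaves, are
basic questions about transport in coastal waters. If unresolved
motions are represented by white noise, particle paths obey
\begin{equation}\label{sde}
 \dot x=b_1(x,y,t)+\sqrt{2\e}\,\dot w_1,\qquad
 \dot y=b_2(x,y,t)+\sqrt{2\e}\,\dot w_2,
\end{equation}
where $b$ is divergence free and $w_1,w_2$ are independent Brownian
motions.

Brannan, Duan and Ervin \cite{BDE} computed mean residence time and
escape probability for a cellular flow with a periodic tide. They
observed that noise releases the particles trapped in islands, but gave
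no law for the dependence on tide and noise. The time-periodic boundary
value problem for the residence time was later justified by Feng, Zhao
and Zhong \cite{FZZ}.

For steady drift, the weak noise limit is described by averaging over
streamlines \cite{FW,INRZ} and, more generally, by first integrals
\cite{BHN}. A tide destroys the streamlines at infinitely many
resonances. The local picture at one resonance is classical in physics.
It is a pendulum with diffusion \cite{ZK,Hab,Ham}, and it is akin to the
flattening of temperature by a magnetic island \cite{CC,Fitz}. This
local model, its scaling and its two limiting regimes are not new. On
the mathematical side, Lingala, Sri Namachchivaya and Pavlyukevich
\cite{LNP} studied escape from one resonance zone of a damped
oscillator. The closest global result that we know is due to Drivas,
Ginsberg and Grayer \cite{DGG}, for the related problem of anisotropic
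heat conduction in a nearly integrable field. They prove upper bounds
on the departure from the averaged solution when the perturbation is at
most of the order of the square root of the small diffusivity.

In this paper we find the leading effect of a weak tide exactly, with
no restriction on how small the noise is (Theorem \ref{main}). The
result includes the limit $\e\to0$ at fixed tide, where the drift is no
longer integrable. It takes into account all the resonances, which
accumulate at the separatrix. We also find the order of the escape
probability for every tide (Theorem \ref{escape}).

\section{Fluid Particle Motion in Periodic Flows}

Let $D$ be the unit square, and let $b$ be smooth, divergence free and
of period $2\pi/\nu$ in $t$. Put $B=\p_t+b\cdot\nabla$. Let $u(x,y,t)$
be the expected further time spent in $D$ by a particle found at
$(x,y)$ at time $t$. Since $\operatorname{div}b=0$, the evolution with
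absorption at $\p D$ contracts $L^2(D)$ at the rate $2\pi^2\e$. The
solutions of the backward problem of \cite{BDE} therefore converge, as
the final time tends to infinity, to the unique periodic solution of
\begin{equation}\label{pde}
 Bu+\e\Delta u=-1,\qquad u|_{\p D}=0
\end{equation}
(see also \cite{FZZ}). For a side $\Gamma$ of $D$, let $P_\Gamma(t)$ be
the probability that a particle released uniformly in $D$ at time $t$
leaves through $\Gamma$.

We write $\av f$ for the time average of $\int_Df$. The flow preserves
area, so $\int_Du(\cdot,t)\le t'-t+\int_Du(\cdot,t')$ for $t<t'$. By
periodicity,
\begin{equation}\label{phase}
 \Big|\int_Du(\cdot,t)-\av u\Big|\le 2\pi/\nu .
\end{equation}

Let $\mathbb V$ be the space of periodic, square integrable functions of
$t$ with values in $H^1_0(D)$, with $(f,g)=\av{\nabla f\cdot\nabla g}$
and norm $\|\cdot\|$. A {\em first integral} is a $\phi\in\mathbb V$
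with $B\phi=0$. We use the spectral representation of Avellaneda and
Majda \cite{AM}. The operator $A=\Delta^{-1}B$, defined on those
$f\in\mathbb V$ with $\p_tf\in L^2_tH^{-1}$, is skew-symmetric. Both
$\e+A$ and $\e-A$ are onto, because the backward and forward periodic
problems are solvable. Hence $A$ is skew-adjoint. Put
\[
 \Pi=\e^2(\e^2-A^2)^{-1},\qquad N(V)=\|(1-\Pi)^{1/2}V\|,\qquad
 v_D=-\Delta^{-1}1 .
\]
Equation (\ref{pde}) says that $\e u=\e(\e+A)^{-1}v_D$. The spectral
theorem now gives the following.

\begin{lemma}\label{spec}
(i) $\e\av u=(\Pi v_D,v_D)$, and this has a limit as $\e\to0$.

(ii) The seminorm $N$ is nonincreasing in $\e$, and
$N(V)\le\|V-\phi\|$ for every first integral $\phi$.

(iii) If $V$ is in the domain of $A$, then $N(V)=\|w\|$, where
$w\in\mathbb V$ solves $Bw+\e\Delta w=-BV$.
\end{lemma}

Below, $c$ and $C$ are positive constants which may depend on $\nu$,
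and $|\cdot|_2$ is an $L^2$ norm. We fix a smooth $\zeta$ with values
in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and we
put $\zeta_R(p)=\zeta(p/R)$.

\section{Analytical Approaches}

\paragraph{First integrals on invariant tori.}
We use Theorem A of P\"oschel \cite{Po} with two frequencies and
Diophantine exponent $2$. Let $\Omega\subset\mathbb R^2$ be a bounded
domain. Let $\Omega_\gamma$ consist of those $\om\in\Omega$, at distance
at least $\gamma$ from $\p\Omega$, with
$|k\cdot\om|\ge\gamma|k|^{-2}$ for all $k\in\mathbb Z^2\setminus\{0\}$.
Let $\mathcal P(J,\vartheta,\om)$ be real analytic and bounded by
$\delta_0$ for $|J|<r$, $|{\rm Im}\,\vartheta|<\sigma$, and $\om$ within
complex distance $\gamma$ of $\Omega_\gamma$. Suppose that
$r,\sigma,\gamma\le1$ and $\delta_0\le c\gamma r\sigma^3$. Then for each
$\om\in\Omega_\gamma$ there is $\tilde\om\in\Omega$ such that the
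Hamiltonian $\tilde\om\cdot J+\mathcal P(J,\vartheta,\tilde\om)$ has an
invariant torus
$\vartheta\mapsto(J_\om(\vartheta),\vartheta+\Theta_\om(\vartheta))$.
The torus is analytic for $|{\rm Im}\,\vartheta|<\sigma/2$ and carries
the flow $\dot\vartheta=\om$. With
$[f]=\sup|f|+\gamma\sigma^3{\rm Lip}_\om f$,
\begin{equation}\label{kam}
 \frac{[J_\om]}r+\frac{[\Theta_\om]}\sigma
 \le\frac{C\delta_0}{\gamma r\sigma^3},\qquad
 [\tilde\om-\om]\le\frac{C\delta_0}r .
\end{equation}
Here $c$ and $C$ are absolute constants.

\begin{lemma}\label{tori}
Let $h(I)+f(I,\theta,t)$ be a real analytic Hamiltonian on
$|I-I_0|<20\rho$, $|{\rm Im}\,\theta|,|{\rm Im}\,t|<\sigma\le1$, of
period $2\pi$ in $\theta$ and $2\pi/\nu_0$ in $t$. Suppose that
\[
 |h''-\kappa|\le\kappa/2,\qquad 0<\kappa\rho\le C_0,\qquad
 |f|\le\delta\kappa\rho^2 .
\]
Let $V(I)$ vanish for $I\le I_0-\rho$, be constant for $I\ge I_0+\rho$,
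and satisfy $|V'|+\rho|V''|\le C_0$. Then there is a Lipschitz,
time-periodic function $\phi$, constant along orbits, which vanishes for
$I\le I_0-2\rho$, is constant for $I\ge I_0+2\rho$, and satisfies
\begin{equation}\label{torusenergy}
 \iint\big(|\p_I(\phi-V)|^2+\rho^{-2}|\p_\theta(\phi-V)|^2\big)\,
 dI\,d\theta\le C\sigma^{-C}\rho\,\delta^{1/3}
\end{equation}
for all $t$. The constant depends only on $\nu_0$ and $C_0$.
\end{lemma}

\begin{proof}
We may assume $\delta\le c\sigma^C$, since otherwise $\phi=0$ will do.
Multiplying the action and the Hamiltonian by $\kappa$, we may assume
$\kappa=1$. Take $(\theta,\nu_0t)$ as angles, and let $\Omega$ be the
square of half-side $4\rho$ centred at $(h'(I_0),\nu_0)$. For
$\om\in\Omega$ put $\xi(\om_1)=(h')^{-1}(\om_1)$ and $I=\xi+J_1$. Let
$\mathcal P$ be $f$ plus the quadratic Taylor remainder of $h$ at $\xi$.
The theorem applies, on a strip of width $c\sigma$, with
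\[
 r=\delta^{1/2}\rho,\qquad\gamma=\delta^{1/3}\rho,\qquad
 \delta_0=C\delta\rho^2 .
\]
We keep only the frequencies with $\om_2=\nu_0$. As $\mathcal P$ does
not depend on $J_2$, the second angle moves with speed $\tilde\om_2$.
Its mean speed on the torus is $\nu_0$, so $\tilde\om_2=\nu_0$ and the
torus is invariant for the given system.

For each $k_1\ne0$, at most $C|k_1|$ values of $k_2$ exclude any
$\om_1$. Each excludes a length at most $2\gamma|k_1|^{-3}$. The labels
$\xi$ of our tori thus form a closed set $\mathcal C$ which omits a
length at most $C\delta^{1/3}\rho$ from $[I_0-2\rho,I_0+2\rho]$.

Up to factors $C\sigma^{-C}$, (\ref{kam}) bounds the sizes of $J_\om$,
$\Theta_\om$, $\tilde\om-\om$ by $\delta^{2/3}\rho$, $\delta^{1/6}$,
$\delta^{1/2}\rho$. It bounds their Lipschitz constants in $\om$ by
$\delta^{1/3}$, $\delta^{-1/6}/\rho$, $\delta^{1/6}$. By Cauchy's
estimate the angle map can be inverted, and doing so adds only
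$\delta^{2/3}\rho\cdot\delta^{-1/6}/\rho$ to the Lipschitz constant of
the action. The tori are therefore graphs $I=Y(\xi,\theta,t)$,
$\xi\in\mathcal C$, with
\[
 \rho^{-1}\big(|Y-\xi|+|\p_\theta Y|+|\p_tY|\big)+{\rm Lip}_\xi(Y-\xi)
 \le\delta_*:=C\sigma^{-C}\delta^{1/6}\le1/4 .
\]
Extend $Y-\xi$ linearly across the gaps of $\mathcal C$, and
independently of $\xi$ beyond its ends. The bounds persist, so $I=Y$
defines a Lipschitz function $\xi(I,\theta,t)$ with
$|\xi_I-1|+\rho^{-1}|\xi_\theta|\le C\delta_*$. Set
\[
 \phi=\int_{-\infty}^{\xi(I,\theta,t)}V'(\xi')\,1_{\mathcal C}(\xi')\,d\xi' .
\]
This function is constant on each torus and on each gap, and all of
these are invariant. The integrand in (\ref{torusenergy}) is
$O(\delta_*^2)$ where $\xi\in\mathcal C$. It is bounded on the gaps,
whose area is $O(\delta^{1/3}\rho)$.
\end{proof}

\paragraph{The pendulum with diffusion.}
On the cylinder $Z=\{(\psi,p)\}=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$
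let
\[
 L=p\,\p_\psi+\sin\psi\,\p_p,\qquad e=p^2/2+\cos\psi,
\]
so that $Le=0$. Let $X$ be the space of $f\in L^2_{\rm loc}(Z)$ with
$f_p\in L^2(Z)$.

\begin{lemma}\label{pend}
Let $s>0$ and $Q\in L^2(Z)$. If $f\in X$ solves $sLf+f_{pp}=Q_p+f_0$,
where $f_0\in L^2$ has compact support, then
\begin{equation}\label{energy}
 |f_p|_2^2=\iint(Qf_p-f_0f) .
\end{equation}
For $f_0=0$ there is a solution in $X$, unique up to a constant.
\end{lemma}

\begin{proof}
Let $f^\circ$ be $f$ minus its mean in $\psi$. For $n\ge1$ let $\chi_n(p)$
be a dilate of a fixed cutoff, equal to $1$ on $n\le|p|\le2n$ and
supported in $n/2\le|p|\le4n$. Test the equation with
$\chi_n^2p^{-1}\p_\psi^{-1}f^\circ$. The term $sp f_\psi$ gives
$-s|\chi_nf^\circ|_2^2$, and the other terms give
\begin{equation}\label{local}
 |\chi_nf^\circ|_2\le C(1+s^{-1})(|f_p|_2+|Q|_2)+Cs^{-1}|\chi_nf_0|_2 .
\end{equation}
This holds for any $f_0\in L^2_{\rm loc}$. With $n=1$ and the bound on
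$f_p$, it bounds $f$ in $L^2_{\rm loc}$ modulo constants.

Next test with $\zeta_nf$. This is justified by mollifying in $\psi$,
which makes the contribution of $p\,\p_\psi$ vanish. We obtain
(\ref{energy}), with the weight $\zeta_n$, up to the errors
\[
 \iint\zeta_n'f\,(f_p-Q)\qquad\hbox{and}\qquad
 \frac s2\iint\zeta_n'f^2\sin\psi .
\]
Since $f_p\in L^2$, the $L^2$ norm of $f$ on $|p|\le2n$ is $o(n)$. So
the first error tends to zero. In the second, the square of the mean of
$f$ contributes nothing, and the rest is
$o(1)|\chi_nf^\circ|_2=o(1)$ by (\ref{local}). This proves
(\ref{energy}), and uniqueness follows.

For existence, Lions' form of the Lax--Milgram lemma gives a solution of
$sLf+f_{pp}-\delta f=Q_p$ with $|f_p|_2^2+\delta|f|_2^2\le|Q|_2^2$. Let
$\delta\to0$, using (\ref{local}) with $f_0=\delta f$.
\end{proof}

Suppose that $V(p)$ is Lipschitz and that $Q=\p_p(V-\phi)\in L^2(Z)$ for
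some locally Lipschitz $\phi$ with $L\phi=0$. Apply Lemma \ref{pend} to
$f=g+V-\phi$. It shows that
\begin{equation}\label{inner}
 sL(g+V)+g_{pp}=0
\end{equation}
has a solution $g\in X$, unique up to a constant. Identity
(\ref{energy}) becomes $\iint g_p(g_p+Q)=0$, so
\begin{equation}\label{compare}
 |g_p|_2\le|\p_p(V-\phi)|_2 .
\end{equation}
Let $g_R$ be the solution for $V'=\zeta_R$, and let $g$ be the solution
for $V=p$, which exists by the next proof. Define
\[
 \Phi(s)=\frac1{2\pi}|\p_pg|_2^2,\qquad
 \Phi_R(s)=\frac1{2\pi}|\p_pg_R|_2^2 .
\]
Let $K(k)$ and $E(k)$ denote the complete elliptic integrals of modulus
$k$.

\begin{lemma}\label{Phi}
We have $\Phi(s)=\pi s/2+O(s^{5/3})$ as $s\to0$, and
\[
 \sup_s\Phi(s)=\lim_{s\to\infty}\Phi(s)=\Phi(\infty):=
 4-4\int_0^1\Big(\frac\pi{2E(k)}-1\Big)\frac{dk}{k^2} .
\]
Also $|\Phi_R^{1/2}-\Phi^{1/2}|\le CR^{-3/2}$ for $R\ge4$, uniformly
in $s$.
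\end{lemma}

\begin{proof}
We first minimize $|\phi_p-1|_2^2$ over solutions of $L\phi=0$. Such a
$\phi$ is a function of $e$ in the island $e<1$ and in each of the two
regions $e>1$. In the island $\phi_p$ is odd in $p$, so the best choice
is a constant and the cost is the area, $16$. For $e>1$ put
\[
 S(e)=\int_0^{2\pi}|p|\,d\psi=8E(k)/k,\qquad k^2=2/(1+e) .
\]
In the upper region the cost is
$\int_1^\infty(S\phi_e^2-4\pi\phi_e+S')\,de$, which is least for
$\phi_e=2\pi/S$. The lower region is symmetric. The minimizer $\phi_*$
is Lipschitz, and the minimum is
\[
 16+2\int_1^\infty(S'-4\pi^2/S)\,de=2\pi\Phi(\infty) .
\]
Hence $g$ exists, and $\Phi(s)\le\Phi(\infty)$ by (\ref{compare}). As
$s\to\infty$, (\ref{local}) gives a weak limit $\phi$ of $p+g$, modulo
constants, with $L\phi=0$. Lower semicontinuity gives
$\liminf\Phi(s)\ge\Phi(\infty)$.

For small $s$ let $g_0=\int_0^\infty\sin(\psi+pk)e^{-k^3/3s}\,dk$. It
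solves $s(p\,\p_\psi g_0+\sin\psi)+\p_p^2g_0=0$. Plancherel's identity
gives $|\p_pg_0|_2^2=\pi^2s$ and $|g_0|_2\le Cs^{1/6}$. The difference
$g-g_0$ solves the equation of Lemma \ref{pend} with $Q=-sg_0\sin\psi$.
So $|\p_p(g-g_0)|_2\le Cs^{7/6}$, which gives the expansion.

Finally, let $V=\int_0^p(1-\zeta_R)$. Put
$\phi_R=V({\rm sgn}(p)\sqrt{2e})$ where $2e>R^2$, and $\phi_R=0$
elsewhere. Then $L\phi_R=0$. The function $\p_p(V-\phi_R)$ is
$O(p^{-2})$ and vanishes for $|p|<R/2$, so its norm is $O(R^{-3/2})$.
Apply (\ref{compare}) to $g-g_R$.
\end{proof}

The number $\Phi(\infty)/4\approx0.69$ is familiar from the theory of
trapped particles in plasmas.

\section{Application to the Tidal Flow}

The drift considered in \cite{BDE} is $b=(\p_y,-\p_x)(H+\la H_1)$, where
\[
 H=\sin\pi x\,\sin\pi y,\qquad H_1=\pi(y-\tfrac12)\cos\nu t .
\]
There $\nu=2\pi$; we allow any fixed $\nu>0$. Write $B=B_0+\la B_1$.

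Let $2\pi I$ be the area of $\{H<h\}$ in $D$. Thus $I$ runs from $0$ at
the separatrix to $I_*=1/2\pi$ at the centre. Let $\theta$ be the
conjugate angle, so that $dx\,dy=dI\,d\theta$ and
\[
 B_0=\p_t+\om(I)\p_\theta,\qquad
 B_1=(\p_IH_1)\p_\theta-(\p_\theta H_1)\p_I,\qquad\om=h'(I) .
\]
Put $k^2=1-h^2$, $K=K(k)$, $E=E(k)$ and $\mu=\pi K(h)/2K$. The
unperturbed orbits satisfy $\cos\pi y=-k\,{\rm sn}(\pi^2t)$ and
$\dot y=\pi k\,{\rm cn}(\pi^2t)$, and $x$ leads $y$ by a quarter period.
The standard formulas for elliptic functions \cite{DLMF} give
\begin{gather*}
 \om=\frac{\pi^3}{2K},\qquad
 \om'(I)=\frac{\pi^6(E-h^2K)}{4K^3k^2h}>0,\\
 G(I):=\frac1{2\pi}\int_0^{2\pi}|\nabla I|^2d\theta
 =\frac{8K(E-h^2K)}{\pi^4},\\
 y=\frac12+\frac2\pi\sum_{m>0\ {\rm odd}}a_m\sin m\theta,\qquad
 a_m(I)=\frac1{m\cosh m\mu} .
\end{gather*}
Therefore
\begin{equation}\label{fourier}
 H_1=\sum_{m\in2\mathbb Z+1}a_m(I)\sin(m\theta-\nu t) .
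\end{equation}
The averaged problem $(Gv_0')'=-1$ has the regular solution
\[
 v_0=\int_0^IW,\qquad W=\frac{I_*-I}G,\qquad
 M_0:=\av{v_0}=\|v_0\|^2=2\pi\int_0^{I_*}W^2G\,dI .
\]
For each odd $m>\nu/\pi^2$ there is one resonance $I_m$, defined by
$m\om(I_m)=\nu$, that is, by $K=m\pi^3/2\nu$. From now on, sums over $m$
run over these resonances unless stated otherwise. With all functions
evaluated at $I_m$, put
\[
 \ell_m=\Big(\frac{\la a_m}{\om'}\Big)^{1/2},\qquad
 \alpha_m=2\pi W^2G\Big(\frac{a_m}{\om'}\Big)^{1/2},\qquad
 \beta_m=\frac{m\,a_m^{3/2}}{G\,\om'^{1/2}} .
\]
Here $4\ell_m$ is the width of the $m$th island in the pendulum
approximation. We have $I_m\asymp me^{-m\pi^3/2\nu}$ and
$a_m(I_m)\asymp1/m$, and $\alpha_m,\beta_m$ decay exponentially. Define
\[
 F(z)=\sum_m\alpha_m\Phi(\beta_mz),\qquad 0\le z\le\infty,
\]
with $\Phi(0)=0$.

\begin{theorem}\label{main}
As $\la\to0$, uniformly in $0<\e\le1$ and in $t$,
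\begin{equation}\label{law}
 \e\int_Du(x,y,t)\,dx\,dy
 =M_0-\sqrt\la\,F(\la^{3/2}/\e)+o(\sqrt\la)+O(\e) .
\end{equation}
With the same errors, $\|\e u-v_0\|^2=\sqrt\la\,F(\la^{3/2}/\e)$. The
function $F$ is continuous and nondecreasing on $[0,\infty]$, and
$F(z)\sim\frac\pi2z\sum_m\alpha_m\beta_m$ as $z\to0$. For fixed $\la$
the weak noise limit exists, and
\[
 \lim_{\e\to0}\e\int_Du(x,y,t)\,dx\,dy
 =M_0-\Phi(\infty)\Big(\sum_m\alpha_m\Big)\sqrt\la+o(\sqrt\la) .
\]
\end{theorem}

The proof needs bounds on the coordinates which hold up to the
separatrix and up to the centre. For $0<I_0<I_*$ put
$d=\min(I_0,I_*-I_0)$, $\Lambda=\log(1/I_0)$ and $\kappa=\om'(I_0)$.

\begin{lemma}\label{chart}
We have $c\Lambda^{-C}\le\kappa I_0\le C$. The functions $h,W,a_m$ extend
holomorphically to $|I-I_0|<cd$, and there
\[
 |\om'-\kappa|\le\kappa/2,\qquad|W|\le C,\qquad
 \sum_{m\ {\rm odd}}|a_m|e^{c|m|/\Lambda}\le C\Lambda(I_*-I_0)^{1/2} .
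\]
For real points with $|I-I_0|<cd/2$, and for any $\rho\le d$,
\begin{equation}\label{metric}
 |\nabla f|^2\le C\Lambda^C(I_*-I_0)\,(f_I^2+\rho^{-2}f_\theta^2) .
\end{equation}
\end{lemma}

\begin{proof}
Near $h=0$, both $K$ and $E$ have the form $A_1(h^2)\log(1/h)+A_2(h^2)$
with $A_1,A_2$ analytic, and $K\sim\log(4/h)$, $E\to1$. Since
$dI/dh=2K/\pi^3$, we have $I_0\asymp h_0\Lambda$, where $h_0=h(I_0)$.
For small $c_0$, the disc $|h-h_0|<c_0h_0$ is mapped injectively onto a
set containing $|I-I_0|<cI_0$. On that disc $K$, $\om'$ and
$\mu\asymp1/\Lambda$ change by factors $1+O(c_0)$. In particular
$|\arg\mu|\le\pi/4$, so $|\cosh m\mu|\ge ce^{|m|{\rm Re}\,\mu}$. The
stated bounds follow.

Near the centre, $h$, $W$ and the nome $e^{-2\mu}$ are analytic in $I$.
The nome has a simple zero at $I_*$, and $\om'(I_*)>0$. This gives the
bounds there, and compactness gives them in between. Lastly,
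$|\nabla I|=|\p_\theta(x,y)|$ and $|\nabla\theta|=|\p_I(x,y)|$, so
(\ref{metric}) follows from Cauchy's estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We reduce the problem to the seminorm $N(v_0)$, localize it at the
resonances, and then evaluate it in each regime.

\medskip\noindent{\bf Step 1. Reduction to $N(v_0)$.}
The function $q=1+\Delta v_0$ has mean zero on every streamline. Write
$v_0=U(H)$. Then
\[
 U'=\frac{\pi(I_*-I)}{4(E-h^2K)},\qquad
 q=1+U''|\nabla H|^2-2\pi^2HU',
\]
and $|\nabla H|^2=\om^2(x_\theta^2+y_\theta^2)$. Near the separatrix
$U''=O(\Lambda)$, so $|q|\le C\Lambda^C$ on the complex discs of Lemma
\ref{chart} and a strip $|{\rm Im}\,\theta|<c/\Lambda$. Near the centre
$q$ is analytic, and $(I_*-I)^{1/2}e^{i\theta}$ is an analytic
coordinate.

Let $\eta=I_*\e^{2/3}/4$, $q_\eta=\zeta(I/\eta)q$ and
$\chi=\om^{-1}\p_\theta^{-1}(q-q_\eta)$. The function $\chi$ is steady
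and is smooth at the centre. Near the separatrix,
$|\chi|\le C\Lambda^C$ and $|\nabla\chi|\le C\Lambda^C/I$. Hence
$|\chi|_2\le C$ and $\|\chi\|\le C\eta^{-1/2}|\log\eta|^C$. Since
$q=B\chi-\la B_1\chi+q_\eta$, we have
\[
 v_D-v_0=-A\chi+v_1,\qquad v_1=-\Delta^{-1}(q_\eta-\la B_1\chi) .
\]
Now ${\rm dist}(\cdot,\p D)^2\le H\le CI$, so Hardy's inequality gives
$\|\Delta^{-1}q_\eta\|\le C\eta|\log\eta|^C$. Also
$\|\Delta^{-1}B_1\chi\|\le C|\chi|_2$. Thus
\[
 \e\|\chi\|+\|v_1\|\le C\varrho,\qquad\varrho=\e^{3/5}+\la .
\]
Moreover $(v_0,v_1)=0$, because $q_\eta$ has mean zero on streamlines
and $B_1\chi$ has mean zero in time. By the spectral theorem,
$\|\Pi^{1/2}A\chi\|\le\e\|\chi\|$ and $\|A\Pi v_0\|\le\e N(v_0)$.
Consequently $\|\Pi^{1/2}(v_D-v_0)\|\le C\varrho$, and
\[
 |(\Pi v_0,v_D-v_0)|=|(A\Pi v_0,\chi)-((1-\Pi)v_0,v_1)|
 \le C\varrho N(v_0) .
\]
Since $(\Pi v_0,v_0)=M_0-N(v_0)^2$, Lemma \ref{spec}(i) yields
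\begin{equation}\label{reduce}
 M_0-\e\av u=N(v_0)^2+O(\varrho N(v_0)+\varrho^2) .
\end{equation}
The same formula holds for $\|\e u-v_0\|^2$. Indeed, $\e u-v_0$ is the
sum of $-(\e+A)^{-1}Av_0$, which has norm $N(v_0)$, and
$\e(\e+A)^{-1}(v_D-v_0)$, which has norm at most $C\varrho$.

\medskip\noindent{\bf Step 2. A window without resonances.}
Let $\mathcal S$ consist of $0$, $I_*$ and the $I_m$. Let
$I_0\notin\mathcal S$ and $\rho=c_1{\rm dist}(I_0,\mathcal S)$, with
$c_1$ small and fixed. Let $V$ be as in Lemma \ref{tori}, and put
$\delta_1=\la/\kappa\rho^2$. We claim that there is a first integral
$\phi$, with $\nabla\phi$ supported in $|I-I_0|\le3\rho$, such that
\begin{equation}\label{window}
 \|\phi-V\|^2\le C\Lambda^C(I_*-I_0)\,\rho\,\min(1,\delta_1^{2/3}) .
\end{equation}
If $\delta_1\ge c\Lambda^{-C}$, take $\phi=0$ and use (\ref{metric}).

Otherwise we make one averaging step. The image under $\om$ of the real
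interval $|I-I_0|<200\rho$ contains all points within $100\kappa\rho$ of
$\om(I_0)$, and it contains no $\nu/m$ with $m$ odd. So
$|m\om(I)-\nu|\ge40\kappa\rho$ on the complex disc $|I-I_0|<40\rho$, for
every odd $m$. The function
\begin{equation}\label{gen}
 \chi_1=-\sum_{m\in2\mathbb Z+1}\frac{a_m\cos(m\theta-\nu t)}{m\om-\nu}
\end{equation}
solves $B_0\chi_1=H_1$. It is bounded by $C\Lambda^C/\kappa\rho$ on this
disc and on a strip of width $c/\Lambda$.

Let $T_\sigma$ be the Hamiltonian flow of $\chi_1$ at fixed $t$. By
Cauchy's estimates, $T_\la$ is $C\Lambda^C\delta_1$-close to the identity
in $C^1$, in the variables $(I/\rho,\theta)$. It transforms the
Hamiltonian into $h+f$, where
\[
 f=\int_0^\la\sigma\,\{H_1,\chi_1\}\circ T_\sigma\,d\sigma,\qquad
 |f|\le\frac{C\Lambda^C\la^2}{\kappa\rho^2}
 =C\Lambda^C\delta_1^2\,\kappa\rho^2 .
\]
Apply Lemma \ref{tori} in the new variables with
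$\delta=C\Lambda^C\delta_1^2$. Replacing the new action by the old one
in $V$ adds at most $C\Lambda^C\rho\,\delta_1^2$ to
(\ref{torusenergy}). With (\ref{metric}), this proves (\ref{window}).

\medskip\noindent{\bf Step 3. Localization.}
For large $R$, define $V_R(I)$ by $V_R(0)=0$ and
\[
 V_R'=W(I)\sum_{m\le R}\zeta_R\big((I-I_m)/\ell_m\big) .
\]
We claim that for $\la<\la_0(R)$ and for all $\e>0$,
\begin{equation}\label{outer}
 N(v_0-V_R)^2\le C(R^{-1/3}\la^{1/2}+\la^{2/3}),
\end{equation}
with $C$ independent of $R$.

Take a Whitney cover of $(0,I_*)\setminus\mathcal S$ by windows of Step
2, with radii $\rho_j$, whose triples have bounded overlap. A
subordinate partition of unity splits $W-V_R'$ into pieces $V_j'$ with
$|V_j'|+\rho_j|V_j''|\le C$. Let $\phi_j$ be the corresponding first
integrals. The series $\sum\phi_j$ converges in $\mathbb V$ to a first
integral. By bounded overlap and Lemma \ref{spec}(ii), the left side of
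(\ref{outer}) is at most $C$ times the sum of the bounds (\ref{window}).

Group the windows by the point of $\mathcal S$ nearest to their centre.
That point is never $0$. Each group has boundedly many windows of each
dyadic size. The group of $I_*$ contributes at most
\[
 C\sum_{\rho\le1\ {\rm dyadic}}\rho^2(\la/\rho^2)^{2/3}\le C\la^{2/3} .
\]
In the group of $I_m$ we have $\Lambda\asymp m$ and
$\kappa\asymp\om'(I_m)$. Put
$l=(\la/\om'(I_m))^{1/2}\le Cm^C(\la I_m)^{1/2}$. This group contributes
at most
\[
 Cm^C\sum_{\rho\ {\rm dyadic}}\rho\min\big(1,(l/\rho)^{4/3}\big)
 \le Cm^Cl .
\]
If $m\le R$, only radii $\rho\ge cR\ell_m\ge cRl/\sqrt m$ occur, and the
bound improves to $Cm^ClR^{-1/3}$. Since $I_m$ decays exponentially,
summing over $m$ proves (\ref{outer}).

\medskip\noindent{\bf Step 4. The crossover regime.}
Fix $R$, and let $\la\to0$ with $\la^{3/2}/\e\to z\in(0,\infty)$. We
show that
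\begin{equation}\label{cross}
 \la^{-1/2}N(V_R)^2\to\sum_{m\le R}\alpha_m\Phi_R(\beta_mz) .
\end{equation}
Let $w$ solve $Bw+\e\Delta w=-BV_R$. Then
$\|w\|\le\|V_R\|=O(\la^{1/4})$, and multiplying by $w$ gives
\begin{equation}\label{work}
 N(V_R)^2=\|w\|^2=-\frac\la\e\av{w\,V_R'\,\p_\theta H_1} .
\end{equation}
Fix $m\le R$, and write $\ell=\ell_m$, $W_m=W(I_m)$, $\om_m=\om(I_m)$.
Use the coordinates $(p,\psi,\theta)$, where
\[
 I=I_m+\ell p,\qquad\psi=m\theta-\nu t-\pi/2 .
\]
The old $\theta$ derivative becomes $\mathcal D=\p_\theta+m\p_\psi$.
Write $w=W_m\ell\,\tilde w+{\rm const}$. The bound on $\|w\|$ shows that
$\p_p\tilde w$ and $\ell\mathcal D\tilde w$ are bounded in $L^2$ on the
expanding set $|p|<c/\ell$. The equation reads
\begin{gather}
 \om_m\p_\theta\tilde w+(\om-\om_m)\mathcal D\tilde w=\ell\,\mathcal R,
 \label{scaled}\\
 \mathcal R=\frac\la{\ell^2}\Big[(\mathcal DH_1)
 \Big(\p_p\tilde w+\frac{V_R'}{W_m}\Big)
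 -(\p_IH_1)\,\ell\mathcal D\tilde w\Big]
 -\frac\e{\ell^3}\,\ell^2\Delta\tilde w .\nonumber
\end{gather}
The operator $\ell^2\Delta$ is in divergence form in $\p_p$ and
$\ell\mathcal D$. Its coefficients are smooth functions of $(I,\theta)$,
and its $pp$ coefficient is $|\nabla I|^2$. The ratios $\la/\ell^2$ and
$\e/\ell^3$ are bounded, so $\mathcal R$ is bounded in
$H^{-1}_{\rm loc}$.

Let $\bar w$ be the mean of $\tilde w$ in $\theta$ at fixed $(p,\psi)$.
The second term in (\ref{scaled}) is bounded in $L^2_{\rm loc}$. Hence
$\p_\theta\tilde w$, and with it $\tilde w-\bar w$, is bounded in
$H^{-1}_{\rm loc}$. The $\theta$ mean of (\ref{scaled}) is
\begin{equation}\label{mean}
 m\,\frac{\om-\om_m}\ell\,\p_\psi\bar w=\bar{\mathcal R} .
\end{equation}
The factor $(\om-\om_m)/\ell$ converges smoothly to $\om'(I_m)p$, which
does not vanish for $1<p<2$. So a fixed smooth average of $\bar w$ over
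$1<p<2$ is bounded in $L^2(d\psi)$, once the constant is chosen
suitably. With the bound on $\p_p\bar w$, this bounds $\bar w$ in
$L^2_{\rm loc}$.

Along a subsequence, $\tilde w$ thus converges in distributions to a
limit $\tilde g$. It follows that $\ell\mathcal D\tilde w\rightharpoonup0$
in $L^2_{\rm loc}$. Then (\ref{scaled}) gives $\p_\theta\tilde g=0$, and
lower semicontinuity gives $\tilde g\in X$. By (\ref{fourier}), the
$\theta$ mean of $\mathcal DH_1$ is $-ma_m\sin\psi$. The $\theta$ mean
of $|\nabla I|^2$ is $G$, and $\la a_m/\ell^2=\om'$ at $I_m$. The limit
of (\ref{mean}) is therefore
\[
 s\,(L\tilde g+\zeta_R\sin\psi)+\tilde g_{pp}=0,\qquad
 s=\lim\frac{m\om'\ell^3}{\e G}=\beta_mz .
\]
By uniqueness, $\tilde g=g_R$ up to a constant. Constants do not
contribute to (\ref{work}). The part of (\ref{work}) which comes from
$I_m$ equals
\[
 \frac\la\e\,W_m^2\ell^2ma_m\Big(\iint g_R\,\zeta_R\sin\psi+o(1)\Big) .
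\]
By (\ref{energy}) the integral is $2\pi\Phi_R(s)/s$. So this part equals
$2\pi W_m^2G\ell\,(\Phi_R(s)+o(1))$, which proves (\ref{cross}).

\medskip\noindent{\bf Step 5. Arbitrarily weak noise.}
We show that
\begin{equation}\label{upper}
 \limsup_{R\to\infty}\ \limsup_{\la\to0}\ \sup_{\e>0}\
 \la^{-1/2}N(V_R)^2\le F(\infty) .
\end{equation}
In the two regions $e>1$ the pendulum has the action
$J={\rm sgn}(p)S(e)/2\pi$. Since $S''<0$, its twist $e''(J)$ is
positive. The function $\phi_*-\phi_R$ from the proof of Lemma \ref{Phi}
is a function of $J$, constant on the island. Approximate its $J$
derivative by a smooth function with compact support in $e>1$. We obtain
a function $\hat\phi$ of $J$, which we normalize to vanish for large
negative $p$, with
\[
 |\p_p\hat\phi-\zeta_R|_2\le(2\pi\Phi(\infty))^{1/2}+CR^{-3/2} .
\]
We claim that for each $m\le R$ there is a first integral $\phi_m$, with
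gradient supported in $|I-I_m|\le C(R)\ell$, such that
\begin{equation}\label{island}
 \|\phi_m-\ell\hat\phi(\psi,p)\|^2=o(\ell) .
\end{equation}
On a fixed complex neighbourhood of $I_m$, make the averaging step of
Step 2 with the $m$th term omitted from (\ref{gen}). This change of
variables is $O(\la)$-close to the identity in $C^1$. It changes
$\ell\hat\phi$ by $O(\ell^3)$ in squared norm, and it leaves the
Hamiltonian $h+\la a_m(I)\cos\psi+O(\la^2)$.

Pass to the rotating angle $\vartheta=\psi/m$. For bounded complex $p$
the Hamiltonian becomes, up to a constant,
\[
 \om'(I_m)\,\ell^2\big(p^2/2+\cos m\vartheta\big)+O(\ell^3),
\]
and it has period $2\pi m/\nu$ in $t$. On a neighbourhood of the support
of $\hat\phi'$, introduce the action $\ell J$ and its conjugate angle.
This change of $(p,\vartheta)$ is analytic and independent of $\la$. The
Hamiltonian is then $\om'(I_m)\ell^2e(J)+O(\ell^3)$, with twist of order
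one.

Split $\ell\hat\phi$ into finitely many pieces, on windows of radius
$\rho\asymp\ell$. Apply Lemma \ref{tori} to each, with $\nu_0=\nu/m$ and
$\delta=O(\ell)$. The sum is constant along orbits, and its squared
distance from $\ell\hat\phi$ is $O(\ell^{4/3})$. Average its $m$
translates in time by multiples of $2\pi/\nu$. This restores the correct
period and, by convexity, does not increase the distance. So
(\ref{island}) holds.

The neighbourhoods of the $I_m$, $m\le R$, are disjoint for small $\la$.
Hence
\[
 \Big\|V_R-\sum_{m\le R}W_m\phi_m\Big\|^2
 =\frac{\sqrt\la}{2\pi}\sum_{m\le R}\alpha_m|\p_p\hat\phi-\zeta_R|_2^2
 +o(\sqrt\la),
\]
and (\ref{upper}) follows from Lemma \ref{spec}(ii).

\medskip\noindent{\bf Step 6. Conclusion.}
Let $\la\to0$ with $\la^{3/2}/\e\to z\in[0,\infty]$. We claim that
$\la^{-1/2}N(v_0)^2\to F(z)$. For $0<z<\infty$, combine (\ref{outer}),
(\ref{cross}) and Lemma \ref{Phi}, and let $R\to\infty$. By Lemma
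\ref{Phi}, $F$ is continuous at $0$ and at $\infty$. The case $z=0$ then
follows because $N$ is monotone in $\e$. For $z=\infty$, monotonicity
gives the lower bound, while (\ref{outer}) and (\ref{upper}) give the
upper bound.

The claim holds for every sequence, so a diagonal argument shows that
$F$ is continuous on $[0,\infty]$. By compactness of $[0,\infty]$,
\[
 \sup_{\e>0}\big|\la^{-1/2}N(v_0)^2-F(\la^{3/2}/\e)\big|\to0 .
\]
Monotonicity of $N$ shows that $F$ is nondecreasing, and Lemma \ref{Phi}
gives its behaviour at $0$. In particular $N(v_0)=O(\la^{1/4})$. By
Young's inequality the error in (\ref{reduce}) is $O(\e+\la^{5/8})$.
Together with (\ref{phase}), this proves (\ref{law}) and the formula for
$\|\e u-v_0\|^2$. The last assertion follows from Lemma \ref{spec}(i).
\end{proof}

We turn to the escape probability. Without the tide, the flow is
invariant under quarter turns, so $P_\Gamma=1/4$ for each side and every
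$\e$.

\begin{theorem}\label{escape}
Fix any $\la>0$, and let $\Gamma$ be the top or the bottom of $D$. There
are constants $c,C>0$, depending on $\la$ and $\nu$, such that
$c\sqrt\e\le P_\Gamma(t)\le C\sqrt\e$ for all $t$ and all small $\e$.
\end{theorem}

\begin{proof}
We treat the top; the bottom is the same. The line $y=1$ is invariant
for the drift, and on it $\dot x=-\pi\sin\pi x+\pi\la\cos\nu t$. Suppose
that a backward orbit stays in $0\le x\le1$. Then
$x-(\pi\la/\nu)\sin\nu t$ is monotone and bounded, so it converges as
$t\to-\infty$, and $\sin\pi x$ is integrable. As $x$ is Lipschitz, it
must tend to $0$ or $1$. These two limits are incompatible when $\la>0$.
By compactness there are $T_0,\delta>0$ such that every backward orbit
from the closed top side reaches distance $\delta$ from $D$ within time
$T_0$.

Measure time from the release, and let $\tau$ be the exit time. Suppose
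that a particle exits through the top, with $n\le\tau-T_0<n+1$ for an
integer $n\ge0$. By Gronwall's inequality, $\sqrt{2\e}\,(w_1,w_2)$ must
oscillate by at least $c$ on $[n,n+T_0+1]$. This event has probability
at most $Ce^{-c/\e}$ and is independent of $\{\tau\ge n\}$. The latter
has probability at most $e^{-2\pi^2\e n}$. All such exits together thus
have probability at most $C\e^{-1}e^{-c/\e}$.

Next let $Y=1-y$, and note that $|b_2|\le\pi^2Y$ in $D$. An exit through
the top before time $T_0$ requires
$Y(0)\le C\sqrt\e\sup_{[0,T_0]}|w_2|$, again by Gronwall's inequality.
For a uniform release this has probability at most $C\sqrt\e$.

For the lower bound, choose $t_0$ with $t_0(\sup|b|+\pi^2)=1/10$. Take
particles with $|x-1/2|<1/10$ and $Y<\sqrt\e$. Consider the event that
$|w_1|\le1$ and $|w_2|\le3$ on $[0,t_0]$, and $w_2(t_0)\ge2$. It has a
fixed positive probability. On it, $Y\le6\sqrt\e$ and $|x-1/2|<1/3$ up
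to time $\min(\tau,t_0)$. If there were no exit by $t_0$, we would have
$Y(t_0)\le(1.6-2\sqrt2)\sqrt\e<0$. So the particle leaves through the
top.
\end{proof}

These results sharpen the picture in \cite{BDE}. Noise does release
every particle, but for a weak tide the mean release time remains of
order $1/\e$. In the weak noise limit the tide shortens it by a fraction
of order $\sqrt\la$, although the drift changes only by order $\la$. The
square root law sets in at $\la\asymp\e^{2/3}$. The weak dependence on
the release time seen in \cite{BDE} is consistent with (\ref{phase}).
The value near $1/4$ reported there for escape through the top does not
persist as the noise decreases.

Theorem \ref{main} has two limitations. It gives no rate for the term
$o(\sqrt\la)$, so for $\e\gg\la^{3/2}$ it only bounds the effect of the
tide. It also says nothing about tides of order one.

\bigskip
In summary, we have combined invariant tori with the pendulum
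approximation to obtain the exact leading effect of a weak tide on mean
residence time, uniformly in the noise. We have also found the order of
the escape probability across the sides parallel to the tide.

\end{document}
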